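\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ind}{\mathcal{I}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
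\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[The factorization method in absorbing media]{The factorization method for obstacles in absorbing media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kirsch's factorization method remains valid when the known background medium is absorbing, so that the background operator is not self-adjoint. The test is the usual Picard criterion, applied to the unmodified near-field operator or to a difference of Neumann-to-Dirichlet maps. In the plane, the result holds for every smooth sound-soft or sound-hard obstacle with connected exterior, with any number of components, in a smooth inhomogeneous complex background. In dimensions $d\geq 3$, it holds for strictly star-shaped obstacles in a homogeneous background. In both cases it covers the Helmholtz equation at every wave number in the upper half-plane. The main step is to approximate the conjugate of a solution, on the obstacle, by another solution whose boundary data are larger by at most a logarithmic factor.
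\end{abstract}

\maketitle

\noindent Keywords: factorization method, absorbing background, complex wave number, non-self-adjoint, localized potentials.

\smallskip
\noindent 2020 Mathematics Subject Classification: 35R30, 35J25, 78A46.

\section{Introduction}

We study the reconstruction of an obstacle $D$ from boundary measurements for the equation
\begin{equation*}
	Lu := -\nabla\cdot(\gamma\nabla u) + qu = 0,
\end{equation*}
where the background coefficients $\gamma$ and $q$ are known and complex-valued. The model case is $\gamma=1$ and $q=-\kappa^2$ with $\im\kappa>0$. It describes time-harmonic waves in a lossy medium, and it is also the Laplace transform of the wave equation.

Let $F$ be the measured operator and let $\Phi_z$ be the background Green's function with pole at $z$. The factorization method \cite{Kirsch98,KG} is the criterion
\begin{equation} \label{eq:test}
	z\in D \quad\text{if and only if}\quad \Phi_z\in\Ran\bigl((FF^*)^{1/4}\bigr).
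\end{equation}
Its justification rests on a factorization $F=H^*TH$, where $T$ is coercive up to a compact perturbation. In an absorbing background, reciprocity only gives $F=H^{\mathsf T}TH$, with a transpose in place of the adjoint. The operator $T$ is still coercive, but to see this one must test a solution $u$ against $\overline u$. Since $\overline u$ solves the equation with conjugated coefficients, it is not a field that can be generated or measured. This obstruction is the reason that the time domain factorization methods in \cite{CHL,HL} use a modified operator instead of the physical one. To our knowledge, the validity of \eqref{eq:test} in an absorbing background has been open, even for constant coefficients.

We settle this question for smooth obstacles in the plane, and for a class of obstacles in every dimension. We prove \eqref{eq:test} for all $z\notin\partial D$ in each of the following situations:
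\begin{itemize}
	\item $d=2$, the background is smooth and may be inhomogeneous, and $D$ is any smooth obstacle with connected exterior (Theorem~\ref{thm:plane});
	\item $d\geq 3$, the background is homogeneous, and $D$ and the measurement surface are strictly star-shaped about a common point (Theorem~\ref{thm:star}).
\end{itemize}
The absorption need not be small, and there are no exceptional frequencies. The same test applies to sound-soft and sound-hard obstacles.

The idea is to replace $\overline u$ by a true solution $v$ that is close to it on $D$, up to a known phase factor. Runge approximation provides such a $v$, but with no useful bound on its boundary data. We show that if the data of $u$ have size $M$, relative to the size of $u$ on $D$, then $v$ can be chosen with data of size $M(\log M)^N$. We call this the \emph{conjugation property}. It controls the singular vectors of $F$ up to logarithmic factors. Those factors are then absorbed by quantitative Runge approximation for $z\in D$, and by localized potentials for $z\notin\overline D$. The function $v$ appears only in the proof and is never computed.

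We do not settle the case of general obstacles for $d\geq 3$. Theorem~\ref{thm:reduction} reduces it to the conjugation property, which we have not been able to prove there. We also do not track the dependence of the constants on $\kappa$, so we make no claim about range identities in the time domain.

\subsection{Relation to previous results}

The method goes back to Kirsch \cite{Kirsch98}. Real inhomogeneous backgrounds are treated in \cite{Gebauer06,NPT}, and complex inclusions in a real background in \cite{Kirsch05,KG}. For the conductivity equation with a constant complex background, the solutions are harmonic and hence closed under conjugation; see \cite{HS} for that setting.

At complex frequencies, Cakoni, Haddar and Lechleiter \cite{CHL} and Haddar and Liu \cite{HL} restore a symmetric factorization by changing the incident waves. A similar modification of the near-field operator is used in \cite{LMTZ}. Mantile and Posilicano \cite{MP} work with physical data in the Laplace domain, but at purely imaginary $\kappa$, where the problem is self-adjoint. At real frequencies, the near-field operator on a sphere can be symmetrized by composing it with an explicit operator \cite{HYZZ}. The generalized linear sampling method handles non-symmetric factorizations \cite{AH}, by replacing the range test with a family of minimization problems.

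Our proofs use several earlier ideas. Testing a form against an auxiliary operator that is bounded in two norms is a device of Beals \cite{Beals} and \'Curgus \cite{Curgus} from indefinite spectral theory. Localized potentials were introduced by Gebauer \cite{Gebauer08}, and Proposition~\ref{prop:runge} follows the duality argument of R\"uland and Salo \cite{RS}. In the plane we use H\"ormander's weighted estimate \cite{Hormander}, with harmonic measure as the weight, in the spirit of Bernstein--Walsh approximation \cite{Walsh}. For star-shaped obstacles we use Vekua's transformations \cite{Vekua,MHP}.

\subsection{Organization of the article}

The measurements are defined in Section~\ref{sec:forward}. The main theorems are stated in Sections~\ref{sec:plane} and~\ref{sec:star}, and Section~\ref{sec:helmholtz} specializes them to the Helmholtz equation. Section~\ref{sec:tools} contains the factorization, the Runge approximation and the conjugation property. In Section~\ref{sec:proofreduction} we derive \eqref{eq:test} from the conjugation property, and in Sections~\ref{sec:proofplane} and~\ref{sec:proofstar} we verify that property.

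\subsection{Remarks on notation}

Functions are complex-valued, and the dot product is bilinear. We write $\inner{\cdot,\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\partial\Omega)$, and $\norm{u}_D=\norm{u}_{H^1(D)}$. The outer unit normal is $\nu$. The constants $c$ and $C$ may change from line to line.

\section{The forward problem} \label{sec:forward}

The following hypotheses are in force throughout.

\begin{assumption} \label{ass:main}
	\leavevmode
	\begin{enumerate}[\rm(i)]
		\item $\Omega\subset\R^d$, $d\geq 2$, is a bounded domain with $C^\infty$ boundary.
		\item $D\Subset\Omega$ is a non-empty open set with $C^\infty$ boundary, and $\R^d\setminus\overline D$ is connected. Either all of $\partial D$ is sound-soft, or all of it is sound-hard.
		\item $\gamma,q\in C^\infty(\R^d)\cap L^\infty(\R^d)$, and there are $\alpha\in\C$ and $c>0$ such that
		\begin{equation*}
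			\re(\alpha\gamma)\geq c \quad\text{and}\quad \re(\alpha q)\geq c \quad\text{in }\R^d.
		\end{equation*}
	\end{enumerate}
\end{assumption}

\begin{remark}[examples] \label{rem:examples}
	Part (iii) holds in each of the following cases.
	\begin{itemize}
		\item $\gamma=1$ and $q=-\kappa^2$ with $\im\kappa>0$. Take $\alpha=\I\overline\kappa$.
		\item $\gamma=1$ and $q=-k^2n(x)$, with $k>0$ and $\inf\im n>0$. Take $\alpha=\I+\epsilon$ for a small $\epsilon>0$.
		\item $\gamma$ and $\re q$ are bounded below by a positive constant, as in frequency domain optical tomography. Take $\alpha=1$.
	\end{itemize}
\end{remark}

For an open set $G$, define the symmetric bilinear form
\begin{equation*}
	b_G(u,v)=\int_G(\gamma\nabla u\cdot\nabla v+quv)\,\di x.
\end{equation*}
Since $\re\bigl(\alpha\, b_G(u,\overline u)\bigr)\geq c\norm{u}_{H^1(G)}^2$, all Dirichlet and Neumann problems for $L$ below are uniquely solvable. Let $\Oo$ be either $\R^d$ or $\Omega$, and put $b=b_\Oo$ and $b_e=b_{\Oo\setminus\overline D}$.

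For $f\in L^2(\partial\Omega)$, the background field $u_f\in H^1(\Oo)$ and the total field $u_f^D\in\mathcal V$ are defined by
\begin{equation*}
	b(u_f,v)=\int_{\partial\Omega}fv\,\di S \quad (v\in H^1(\Oo)), \qquad b_e(u_f^D,v)=\int_{\partial\Omega}fv\,\di S \quad (v\in\mathcal V).
\end{equation*}
Here $\mathcal V=H^1(\Oo\setminus\overline D)$ in the sound-hard case. In the sound-soft case, $\mathcal V$ is the subspace of functions with zero trace on $\partial D$. The datum is the compact operator
\begin{equation*}
	F\colon L^2(\partial\Omega)\to L^2(\partial\Omega), \qquad Ff=(u_f^D-u_f)|_{\partial\Omega}.
\end{equation*}
It is the near-field operator if $\Oo=\R^d$, and the difference of two Neumann-to-Dirichlet maps if $\Oo=\Omega$.

By elliptic regularity \cite{LM}, the map $f\mapsto u_f|_\Omega$ is an isomorphism from $L^2(\partial\Omega)$ onto
\begin{equation*}
	X=\{\,u\in H^{3/2}(\Omega) \mid Lu=0\,\}.
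\end{equation*}
We give $X$ the equivalent norm $\norm{u_f}_X=\norm{f}$. For $z\in\Omega$, let $\Phi_z$ be the Green's function of $L$ in $\Oo$, with the Neumann condition if $\Oo=\Omega$. Then
\begin{equation} \label{eq:green}
	u_f(z)=\int_{\partial\Omega}f\,\Phi_z\,\di S.
\end{equation}

We will see in Section~\ref{sec:tools} that $F$ is injective and that $F^*\overline f=\overline{Ff}$. Let $(f_j)$ be an orthonormal basis of eigenfunctions of $\abs{F}=(F^*F)^{1/2}$, with eigenvalues $s_j>0$. Then $(\overline{f_j})$ is an eigenbasis of $(FF^*)^{1/2}$ with the same eigenvalues. Define
\begin{equation*}
	\Ind(z)=\sum_j\frac{\abs{\inner{\Phi_z,\overline{f_j}}}^2}{s_j}=\sum_j\frac{\abs{u_{f_j}(z)}^2}{s_j}.
\end{equation*}
By Picard's criterion, $\Ind(z)<\infty$ if and only if $\Phi_z|_{\partial\Omega}\in\Ran((FF^*)^{1/4})$.

\section{Reconstruction in the plane} \label{sec:plane}

In two dimensions no further hypothesis is needed.

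\begin{theorem} \label{thm:plane}
	Let $d=2$. Under Assumption~\ref{ass:main}, every $z\in\Omega\setminus\partial D$ satisfies
	\begin{equation*}
		z\in D \quad\text{if and only if}\quad \Ind(z)<\infty.
	\end{equation*}
\end{theorem}
\begin{proof}
	See Section~\ref{sec:proofplane}.
\end{proof}

\begin{remark}
	It follows that $D$ is the interior of $\{\,z\in\Omega\mid\Ind(z)<\infty\,\}$. Computing $\Ind$ requires only the singular system of $F$ and the background Green's function. Neither the boundary condition nor the number of components has to be known.
\end{remark}

\section{Reconstruction in higher dimensions} \label{sec:star}

For general $d$ we restrict both the background and the geometry.

\begin{assumption} \label{ass:star}
	\leavevmode
	\begin{enumerate}[\rm(i)]
		\item $\gamma$ and $q$ are constant in $\Omega$.
		\item There is $x_0\in D$ such that $(x-x_0)\cdot\nu>0$ on $\partial D$ and on $\partial\Omega$.
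	\end{enumerate}
\end{assumption}

The point $x_0$ is not used in the test. If $\Omega$ is convex, part (ii) says that $D$ is strictly star-shaped about some point.

\begin{theorem} \label{thm:star}
	Let $d\geq 2$. Under Assumptions~\ref{ass:main} and~\ref{ass:star}, every $z\in\Omega\setminus\partial D$ satisfies
	\begin{equation*}
		z\in D \quad\text{if and only if}\quad \Ind(z)<\infty.
	\end{equation*}
\end{theorem}
\begin{proof}
	See Section~\ref{sec:proofstar}.
\end{proof}

\section{When the equation is the Helmholtz equation} \label{sec:helmholtz}

Let $\im\kappa>0$ and let $\Omega$ be a ball. Let $\Phi_z$ be the decaying fundamental solution of $-\Delta-\kappa^2$, and let $u^s(\cdot,y)$ be the field scattered by $D$ from the incident field $\Phi_y$. With $\Oo=\R^d$ we have
\begin{equation*}
	Ff(x)=\int_{\partial\Omega}u^s(x,y)f(y)\,\di S(y).
\end{equation*}
Theorems~\ref{thm:plane} and~\ref{thm:star}, together with Remark~\ref{rem:examples}, give the following.

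\begin{corollary}
	Let $D$ satisfy Assumption~\ref{ass:main}(ii). If $d\geq 3$, suppose also that $D$ is strictly star-shaped. Then \eqref{eq:test} holds for every $\kappa$ with $\im\kappa>0$ and every $z\in\Omega\setminus\partial D$.
\end{corollary}

\section{Tools for the factorization method} \label{sec:tools}

The values of $\gamma$ lie in a half-plane, so $\gamma$ has a smooth square root. We have
\begin{equation} \label{eq:liouville}
	Lu=\gamma^{1/2}P(\gamma^{1/2}u), \qquad P=-\Delta+p, \qquad p=\frac{\Delta\gamma^{1/2}}{\gamma^{1/2}}+\frac q\gamma.
\end{equation}
Put
\begin{equation*}
	m=\frac{\abs{\gamma}}{\gamma}=\frac{\overline{\gamma^{1/2}}}{\gamma^{1/2}} \qquad\text{and}\qquad Y=\{\,u\in H^1(D)\mid Lu=0\,\}.
\end{equation*}

\begin{proposition} \label{prop:fact}
	There is a bounded symmetric bilinear form $a$ on $Y$ with the following properties.
	\begin{enumerate}[\rm(i)]
		\item $\int_{\partial\Omega}(Ff)g\,\di S=a(u_f,u_g)$ for all $f,g\in L^2(\partial\Omega)$.
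		\item If $u\in Y$ and $a(u,v)=0$ for all $v\in Y$, then $u=0$.
		\item Let $u_n,v_n\in Y$ satisfy $\norm{u_n}_D=1$, $u_n\rightharpoonup 0$ in $H^1(D)$, and $\norm{v_n-m\overline{u_n}}_D\to 0$. Then $\liminf_n\abs{a(u_n,v_n)}>0$.
		\item For each $z\in D$ there is $w_z\in Y\cap C^\infty(\overline D)$ such that $u_f(z)=a(u_f,w_z)$ for all $f$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	Fix $\chi\in C_c^\infty(\Omega)$ with $\chi\geq 0$ and $\chi=1$ on $D$. Let $G$ be one of $D$, $\Oo$ and $\Oo\setminus\overline D$. If $\varphi_n,\psi_n\rightharpoonup 0$ in $H^1(G)$, then Rellich's theorem gives
	\begin{equation} \label{eq:rellich}
		b_G(\varphi_n,\chi m\overline{\psi_n})=\int_G\chi\abs{\gamma}\,\nabla\varphi_n\cdot\overline{\nabla\psi_n}\,\di x+o(1).
	\end{equation}
	In (iii), Rellich's theorem also gives $\norm{\nabla u_n}_{L^2(D)}\to 1$.

	\emph{The sound-soft case.} For $u\in Y$, let $Eu\in H^1(\Oo)$ be the extension of $u$ such that $b(Eu,\varphi)=0$ whenever $\varphi$ vanishes in $D$. Thus $b(Eu,\varphi)$ depends only on $\varphi|_D$, and is bounded by $C\norm{u}_D\norm{\varphi}_D$. Define $a(u,v)=-b(Eu,Ev)$. Then $u_f^D=u_f-Eu_f$, and
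	\begin{equation*}
		-\int_{\partial\Omega}f\,Ew\,\di S=-b(u_f,Ew)=a(u_f,w) \qquad (w\in Y).
	\end{equation*}
	This proves (i). For (iv), let $w_z\in Y$ have trace $-\Phi_z$ on $\partial D$. Then $Ew_z=-\Phi_z$ outside $D$, and \eqref{eq:green} applies. For (ii), note that $H^1(D)=Y+H_0^1(D)$ and that $b(Eu,\cdot)$ vanishes on $H_0^1(D)$. So the hypothesis gives $b(Eu,\cdot)=0$, and hence $Eu=0$. Finally, (iii) follows from
	\begin{equation*}
		-a(u_n,v_n)=b(Eu_n,\chi m\overline{Eu_n})+o(1)=\int_\Oo\chi\abs{\gamma}\abs{\nabla Eu_n}^2\,\di x+o(1).
	\end{equation*}

	\emph{The sound-hard case.} For $u\in Y$, the number $b_D(u,\varphi)$ depends only on the trace of $\varphi$ on $\partial D$. We may therefore define $Su\in H^1(\Oo\setminus\overline D)$ by
	\begin{equation*}
		b_e(Su,\varphi)=b_D(u,\varphi) \qquad (\varphi\in H^1(\Oo)).
	\end{equation*}
	Extend $Su$ into $D$ by a fixed bounded linear extension operator, and define
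	\begin{equation*}
		a(u,v)=b_D(u,v)+b_e(Su,Sv)=b_D(v,u+Su).
	\end{equation*}
	Then $u_f^D=u_f+Su_f$, and
	\begin{equation*}
		\int_{\partial\Omega}f\,Sw\,\di S=b_e(u_f+Su_f,Sw)=a(u_f,w) \qquad (w\in Y).
	\end{equation*}
	This proves (i). For (iv), take $w_z\in Y$ with $\partial_\nu w_z=-\partial_\nu\Phi_z$ on $\partial D$, so that $Sw_z=\Phi_z$ outside $D$. In (ii), the conormal derivatives of the functions $v\in Y$ fill $H^{-1/2}(\partial D)$, so $u+Su=0$ on $\partial D$. The function equal to $u$ in $D$ and to $-Su$ outside $D$ then lies in $H^1(\Oo)$ and annihilates $b$, so it vanishes. For (iii), we have
	\begin{equation*}
		a(u_n,v_n)=\int_D\abs{\gamma}\abs{\nabla u_n}^2\,\di x+\int_D\abs{\gamma}\,\overline{\nabla u_n}\cdot\nabla Su_n\,\di x+o(1).
	\end{equation*}
	By \eqref{eq:rellich}, the conjugate of the second integral is
	\begin{equation*}
		b_D(u_n,\chi m\overline{Su_n})+o(1)=b_e(Su_n,\chi m\overline{Su_n})+o(1)=\int_{\Oo\setminus\overline D}\chi\abs{\gamma}\abs{\nabla Su_n}^2\,\di x+o(1).
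	\end{equation*}
	The last integral is non-negative, and (iii) follows.
\end{proof}

We will use the three-ball inequality. If $\abs{\Delta\psi}\leq K_0\abs{\psi}$ in $B(x,4r)$ and $r\leq 1$, then
\begin{equation} \label{eq:threeball}
	\norm{\psi}_{L^2(B(x,2r))}\leq C\norm{\psi}_{L^2(B(x,r))}^{\vartheta}\norm{\psi}_{L^2(B(x,4r))}^{1-\vartheta},
\end{equation}
where $C$ and $\vartheta\in(0,1)$ depend only on $d$ and $K_0$. After scaling to $r=1$, this is the usual consequence of Carleman's estimate, which absorbs any bounded complex potential; see \cite{ARRV,LL}. By \eqref{eq:liouville}, it applies to solutions of $L\phi=0$ in a fixed bounded set.

\begin{proposition} \label{prop:runge}
	Let $G\Subset\Omega$ be a smooth open set such that $\R^d\setminus\overline G$ is connected. Let $w\in C^\infty(\overline G)$ solve $Lw=0$, and let $K>0$. There is $C$ such that, for every $\rho\geq 2$, some $v\in X$ satisfies
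	\begin{equation*}
		\norm{v}_X\leq C\rho \qquad\text{and}\qquad \norm{v-w}_{H^1(G)}\leq C(\log\rho)^{-K}.
	\end{equation*}
\end{proposition}
\begin{proof}
	We may assume that $\rho$ is large. Let $L^{-1}\colon H^{-1}(\R^d)\to H^1(\R^d)$ be the inverse on the whole space, and fix a ball $B_0\Subset\R^d\setminus\overline\Omega$. For $h\in L^2(B_0)$ we have $\norm{L^{-1}h}_X\leq C\norm{h}_{L^2}$.

	Let $g$ be a bounded linear functional on $H^1(G)$, viewed as an element of $H^{-1}(\R^d)$, and put $\phi=L^{-1}g$. Then $g(L^{-1}h)=\int\phi h\,\di x$. By the Hahn--Banach separation theorem, it is enough to prove that
	\begin{equation} \label{eq:dual}
		\abs{g(w)}\leq C(\log\rho)^{-K}\norm{g}+C\rho\norm{\phi}_{L^2(B_0)}.
	\end{equation}
	Normalize $\norm{g}=1$, so that $\norm{\phi}_{L^2(\R^d)}\leq C$. If $\norm{\phi}_{L^2(B_0)}\geq 1/\rho$, then \eqref{eq:dual} is immediate. Assume the opposite inequality.

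	Let $\delta$ be small, and let $x\in\Omega$ satisfy $\dist(x,G)\geq\delta$. The exterior of $G$ is smooth and connected. Hence there is a chain of at most $C\log(1/\delta)$ balls $B(x_i,r_i)$, in a fixed bounded set and with $r_i\leq 1$, such that
	\begin{equation*}
		B(x_i,4r_i)\cap\overline G=\emptyset \qquad\text{and}\qquad B(x_{i+1},r_{i+1})\subset B(x_i,2r_i),
	\end{equation*}
	where the first ball lies in $B_0$ and the last contains $B(x,c\delta)$. Iterating \eqref{eq:threeball} gives $\norm{\phi}_{L^2(B(x,c\delta))}\leq C\rho^{-c\delta^\mu}$ for a fixed $\mu>0$. A covering argument then gives
	\begin{equation*}
		\norm{\phi}_{L^2(\{x\in\Omega\,\mid\,\dist(x,G)\geq\delta\})}\leq C\delta^{-d/2}\rho^{-c\delta^\mu}.
	\end{equation*}

	Extend $w$ to $\widetilde w\in C_c^\infty(\Omega)$. The smooth function $L\widetilde w$ vanishes on $G$, so it is $O(\dist(\cdot,G)^J)$ for every $J$. Therefore
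	\begin{equation*}
		\abs{g(w)}=\Bigl\lvert\int\phi\,L\widetilde w\,\di x\Bigr\rvert\leq C_J\delta^J+C\delta^{-d/2}\rho^{-c\delta^\mu}.
	\end{equation*}
	Taking $\delta=(\log\rho)^{-1/(2\mu)}$ and $J\geq 2\mu K$ proves \eqref{eq:dual}.
\end{proof}

Solutions with smooth Dirichlet data are dense in $Y$, so Proposition~\ref{prop:runge} shows that $X|_D$ is dense in $Y$. If $Ff=0$, then Proposition~\ref{prop:fact}(i) and~(ii) give $u_f=0$ in $D$. By \eqref{eq:threeball}, $u_f=0$ in $\Omega$, and so $f=0$. The symmetry of $a$ gives $F^*\overline f=\overline{Ff}$. This verifies the claims made in Section~\ref{sec:forward}.

\begin{definition} \label{def:conj}
	The \emph{conjugation property} holds if there is $N\geq 0$ for which the following is true. Whenever $u_n\in X$ satisfy $\norm{u_n}_D=1$ and $u_n\rightharpoonup 0$ in $H^1(D)$, there are $v_n\in X$ and $C>0$ such that $\norm{v_n-m\overline{u_n}}_D\to 0$ and, for large $n$,
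	\begin{equation*}
		\norm{v_n}_X\leq C\norm{u_n}_X\bigl(\log\norm{u_n}_X\bigr)^N.
	\end{equation*}
\end{definition}

Such a sequence always has $\norm{u_n}_X\to\infty$, because the restriction map $X\to H^1(D)$ is compact.

\begin{theorem} \label{thm:reduction}
	Let $d\geq 2$. Suppose that Assumption~\ref{ass:main} and the conjugation property hold. Then $\Ind(z)<\infty$ for $z\in D$, and $\Ind(z)=\infty$ for $z\in\Omega\setminus\overline D$.
\end{theorem}

\section{Proof of Theorem \ref{thm:reduction}} \label{sec:proofreduction}

For $t>0$, put $\ell(t)=\log(e+1/t)$, and let $\mathcal E_t$ be the closed span of the $f_j$ with $s_j\leq t$. By Proposition~\ref{prop:fact}(i),
\begin{equation} \label{eq:small}
	\abs{a(u_f,v)}\leq t\norm{f}\norm{v}_X \qquad (f\in\mathcal E_t,\ v\in X).
\end{equation}
We first show that
\begin{equation} \label{eq:key}
	\norm{u_f}_D^2\leq Ct\,\ell(t)^N\norm{f}^2 \qquad (t>0,\ f\in\mathcal E_t).
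\end{equation}

If \eqref{eq:key} fails, there are $t_n>0$ and $g_n\in\mathcal E_{t_n}$ such that $u_n=u_{g_n}$ and $M_n=\norm{g_n}$ satisfy
\begin{equation*}
	\norm{u_n}_D=1 \qquad\text{and}\qquad t_n\,\ell(t_n)^NM_n^2\to 0.
\end{equation*}
Since $M_n\geq c$, we have $t_n\to 0$. Also $M_n\leq t_n^{-1/2}$ for large $n$. By \eqref{eq:small}, $a(u_n,v)\to 0$ for each $v\in X$. As $X|_D$ is dense in $Y$, Proposition~\ref{prop:fact}(ii) shows that every weak limit point of $(u_n)$ in $H^1(D)$ is zero. Thus $u_n\rightharpoonup 0$. With $v_n$ as in Definition~\ref{def:conj}, \eqref{eq:small} gives
\begin{equation*}
	\abs{a(u_n,v_n)}\leq Ct_nM_n^2(\log M_n)^N\leq Ct_nM_n^2\,\ell(t_n)^N\to 0.
\end{equation*}
This contradicts Proposition~\ref{prop:fact}(iii), so \eqref{eq:key} holds.

\subsection*{Case 1: $z\in D$}

Let $t\leq 1/16$. Apply Proposition~\ref{prop:runge} to $w_z$, with $\rho=t^{-1/4}$ and $K=1+N/2$, and let $v$ be the resulting approximation. For $f\in\mathcal E_t$ with $\norm{f}=1$, \eqref{eq:small} and \eqref{eq:key} give
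\begin{equation*}
	\abs{u_f(z)}\leq\abs{a(u_f,v)}+C\norm{u_f}_D\norm{w_z-v}_D\leq Ct^{3/4}+C\frac{t^{1/2}}{\ell(t)}\leq C\frac{t^{1/2}}{\ell(t)}.
\end{equation*}
Taking the supremum over $f$, we obtain
\begin{equation*}
	\sum_{s_j\leq t}\abs{u_{f_j}(z)}^2\leq C\frac{t}{\ell(t)^2}.
\end{equation*}
For $i\geq 4$, the terms with $2^{-i-1}<s_j\leq 2^{-i}$ therefore contribute at most $C/i^2$ to $\Ind(z)$. Only finitely many terms remain, so $\Ind(z)<\infty$.

\subsection*{Case 2: $z\in\Omega\setminus\overline D$}

We claim that, for $R\geq 2$,
\begin{equation} \label{eq:upper}
	\norm{u_f}_D\leq 1 \ \text{ and }\ \norm{f}\leq R \qquad\text{imply}\qquad \inner{\abs{F}f,f}\leq C(\log R)^{N+1}.
\end{equation}
Let $t$ be an integer power of $2$, and let $\Pi_t$ be the orthogonal projection onto the span of the $f_j$ with $t/2<s_j\leq t$. The operator $F$ maps each eigenspace of $F^*F$ to the corresponding eigenspace of $FF^*$, which is its complex conjugate. Hence $g=\overline{F\Pi_tf}$ belongs to $\mathcal E_t$. By Proposition~\ref{prop:fact}(i) and \eqref{eq:key},
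\begin{equation*}
	\norm{g}^2=\inner{Ff,F\Pi_tf}=a(u_f,u_g)\leq C\norm{u_g}_D\leq Ct^{1/2}\ell(t)^{N/2}\norm{g}.
\end{equation*}
Consequently,
\begin{equation*}
	\inner{\abs{F}\Pi_tf,f}\leq\frac2t\norm{g}^2\leq C\ell(t)^N.
\end{equation*}
There are $O(\log R)$ non-trivial blocks with $t\geq R^{-2}$. The remaining blocks together contribute at most $R^{-2}\norm{f}^2\leq 1$. This proves \eqref{eq:upper}.

We now construct localized potentials. Let $B\Subset\Omega\setminus\overline D$ be a ball centred at $z$. Let $w=0$ in $D$, and let $w$ solve $Lw=0$ in $B$ with $w=1$ on $\partial B$. By rescaling, $w(z)\to 1$ as the radius tends to zero, so we can fix $B$ with $w(z)\neq 0$. Apply Proposition~\ref{prop:runge} with $G=D\cup B$ and $K=N+1$, and multiply the approximation by $c(\log\rho)^{N+1}$. For all large $\rho$, interior estimates in $B$ then give $f$ with
\begin{equation*}
	\norm{u_f}_D\leq 1, \qquad \norm{f}\leq\rho^2, \qquad \abs{u_f(z)}\geq c(\log\rho)^{N+1}.
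\end{equation*}
By the Cauchy--Schwarz inequality and \eqref{eq:upper},
\begin{equation*}
	c(\log\rho)^{2N+2}\leq\abs{u_f(z)}^2\leq\Ind(z)\inner{\abs{F}f,f}\leq C\,\Ind(z)(\log\rho)^{N+1}.
\end{equation*}
Letting $\rho\to\infty$ shows that $\Ind(z)=\infty$. \qed

\section{Proof of Theorem \ref{thm:plane}} \label{sec:proofplane}

We verify the conjugation property for $d=2$, working with the operator $P$ from \eqref{eq:liouville}. The main estimate is the following.

\begin{proposition} \label{prop:plane}
	There are $C$, $N$ and $k_0$ with the following property. Let $k\geq k_0$, and let $U$ solve $PU=0$ in $\Omega$ with $\norm{U}_D\leq 1$ and $\norm{U}_{H^1(\Omega)}\leq e^k$. Then there is a solution of $PV=0$ in $\Omega$ such that
	\begin{equation*}
		\norm{V-\overline U}_D\leq C\bigl(\norm{U}_{L^2(D)}+k^{-1/2}\bigr) \qquad\text{and}\qquad \norm{V}_{H^2(\Omega)}\leq Ck^Ne^k.
	\end{equation*}
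\end{proposition}

Given $u_n$ as in Definition~\ref{def:conj}, apply the proposition to $U_n=c\gamma^{1/2}u_n$, for a small fixed $c>0$, with $k=\log\norm{u_n}_X$. Then $k\to\infty$ and $\norm{U_n}_{L^2(D)}\to 0$, so the functions $v_n=c^{-1}\gamma^{-1/2}V_n$ have the required properties. Theorem~\ref{thm:plane} then follows from Theorem~\ref{thm:reduction}. It remains to prove Proposition~\ref{prop:plane}.

\subsection*{Step 1: weighted estimates}

Let $W$ be an open subset of a fixed disc. Let $\psi$ be a real Lipschitz function on $W$, with $\Delta\psi\geq-C_0$ in the sense of distributions. Then
\begin{equation} \label{eq:carleman}
	\norm{e^\psi\phi}_{L^2}\leq C\norm{e^\psi P\phi}_{L^2} \qquad (\phi\in C_c^\infty(W)),
\end{equation}
where $C$ depends only on $C_0$, $p$ and the disc.

To prove this, we may mollify $\psi$ on the support of $\phi$. Put $\varphi=\psi+\lambda\abs{x}^2$ and $A=\overline\partial-\overline\partial\varphi$. Since $[A^*,A]=\frac12\Delta\varphi$, we have
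\begin{equation*}
	\norm{e^\varphi\overline\partial\phi}_{L^2}^2=\norm{A(e^\varphi\phi)}_{L^2}^2\geq\tfrac12(4\lambda-C_0)\norm{e^\varphi\phi}_{L^2}^2.
\end{equation*}
The same estimate holds for $\partial$. As $\Delta=4\partial\overline\partial$, it follows that $\norm{e^\varphi\Delta\phi}_{L^2}\geq 2(4\lambda-C_0)\norm{e^\varphi\phi}_{L^2}$. A large fixed $\lambda$ absorbs $p$ and gives \eqref{eq:carleman}.

By duality, for each $r\in L^2(W)$ there is $w\in L^2(W)$ with
\begin{equation} \label{eq:solve}
	Pw=r \quad\text{in } W \qquad\text{and}\qquad \norm{e^{-\psi}w}_{L^2(W)}\leq C\norm{e^{-\psi}r}_{L^2(W)}.
\end{equation}

\subsection*{Step 2: the growth of $U$}

Let $\omega$ be harmonic in $\Omega\setminus\overline D$, with $\omega=0$ on $\partial D$ and $\omega=1$ on $\partial\Omega$. Then $\omega>0$ in $\Omega\setminus\overline D$, and $\partial_\nu\omega>0$ on $\partial D$ by Hopf's lemma. Extend $\omega$ to a function in $C_c^\infty(\R^2)$. The extension satisfies
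\begin{equation} \label{eq:flat}
	\abs{\Delta\omega}\leq C\dist(\cdot,\Omega\setminus D).
\end{equation}

Fix $\theta_0\in(0,1/2)$ so small that $\{\,x\in\Omega\setminus D\mid\omega(x)\leq 2\theta_0\,\}$ is a union of collars, one for each component of $\partial D$, on which $\nabla\omega\neq 0$. On each collar, $y=\omega$ and its harmonic conjugate $t$ are conformal coordinates, and $t$ is periodic. In these coordinates the equation $PU=0$ reads
\begin{equation*}
	(\partial_t^2+\partial_y^2)U=\widetilde p\,U, \qquad \widetilde p=p/\abs{\nabla\omega}^2.
\end{equation*}
Below, level sets of $\omega$ are taken in $\Omega\setminus D$.

Choose $\chi_k\in C_c^\infty(\Omega)$ supported within distance $1/k$ of $\Omega\setminus D$, with $\abs{\nabla^j\chi_k}\leq Ck^j$ for $j\leq 2$, and equal to $1$ at the points of $\Omega\setminus D$ with distance at least $1/k$ from $\partial\Omega$. The function $P(\chi_kU)$ is supported in two layers. One lies in $\overline D$, and there $e^{-k\omega}\leq C$. The other lies next to $\partial\Omega$, and there $e^{-k\omega}\leq Ce^{-k}$. By \eqref{eq:flat}, we can apply \eqref{eq:carleman} with $\psi=-k\omega$ on the $2/k$-neighbourhood of $\Omega\setminus D$. This gives
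\begin{equation*}
	\norm{e^{-k\omega}\chi_kU}_{L^2}\leq Ck^2.
\end{equation*}
By Fubini's theorem, there is $\theta\in(\theta_0,2\theta_0)$ with $\norm{U}_{L^2(\{\omega=\theta\})}\leq Ck^2e^{k\theta}$. Put
\begin{equation*}
	\tau=k+\frac{2}{\theta_0}\log k, \qquad Z=\{0<\omega<\theta\}, \qquad \norm{h}_\tau=\norm{e^{-\tau y}h}_{L^2(Z,\,\di t\,\di y)}.
\end{equation*}
Since $U$ solves the equation in $D$, its Cauchy data on $\partial D$ are controlled by $\norm{U}_D$. Hence
\begin{equation} \label{eq:data}
	\norm{U(\cdot,0)}_{H^{1/2}}+\norm{\partial_yU(\cdot,0)}_{H^{-1/2}}+e^{-\tau\theta}\norm{U(\cdot,\theta)}_{L^2}\leq C.
\end{equation}
All constants are independent of the choice of $\theta$.

\subsection*{Step 3: conjugation near the obstacle}

On each component of $Z$, expand in Fourier series in $t$, and denote the coefficient at frequency $\xi$ by $h_\xi(y)$. For $h\in L^2(Z)$, define $w=Th\in H^2(Z)$ by
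\begin{equation*}
	w_\xi''-\xi^2w_\xi=h_\xi, \qquad w_\xi(0)=0, \qquad
	\begin{cases}
		w_\xi'(0)=0 & \text{if }\abs{\xi}\leq\tau,\\
		w_\xi(\theta)=0 & \text{if }\abs{\xi}>\tau.
	\end{cases}
\end{equation*}
For $\abs{\xi}\leq\tau$, the kernel of this problem is $\sinh(\xi(y-y'))/\xi$ for $y>y'$, and zero otherwise. For $\abs{\xi}>\tau$, its modulus is at most $e^{-\abs{\xi}\abs{y-y'}}/(2\abs{\xi})$. In both cases the modulus is at most $e^{\tau(y-y')}/(2\tau)$. For $\abs{\xi}>\tau$ we also have
\begin{equation*}
	\abs{w_\xi'(0)}=\Bigl\lvert\int_0^\theta\frac{\sinh(\xi(\theta-y))}{\sinh(\xi\theta)}h_\xi(y)\,\di y\Bigr\rvert\leq\int_0^\theta e^{-\tau y}\abs{h_\xi(y)}\,\di y.
\end{equation*}
Since $\theta<1$, Parseval's identity yields
\begin{equation} \label{eq:T}
	\norm{Th}_\tau\leq\tau^{-1}\norm{h}_\tau \qquad\text{and}\qquad \norm{\partial_yTh(\cdot,0)}_{H^{-1/2}}\leq C\tau^{-1/2}\norm{h}_\tau.
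\end{equation}

The function $U^0=U-T(\widetilde pU)$ is harmonic in $Z$. Its coefficients with $\abs{\xi}\leq\tau$ have the same Cauchy data at $y=0$ as those of $U$. Its other coefficients have the same values at $y=0$ and $y=\theta$ as those of $U$. Solving explicitly, we find
\begin{equation*}
	e^{-\tau y}\abs{U^0_\xi(y)}\leq\abs{U_\xi(0)}+\min\{1,\abs{\xi}^{-1}\}\abs{U_\xi'(0)}+e^{-\tau\theta}\abs{U_\xi(\theta)}.
\end{equation*}
Thus $\norm{U^0}_\tau\leq C$ by \eqref{eq:data}. For large $k$, \eqref{eq:T} then gives $\norm{U}_\tau\leq C$.

By \eqref{eq:T} and a Neumann series, the equation
\begin{equation*}
	h=\widetilde p\,Th+\bigl(\,\overline{\widetilde p}-\widetilde p\,\bigr)\overline U
\end{equation*}
has a solution with $\norm{h}_\tau\leq C$. Define $V_1=\overline U$ in $D$ and $V_1=\overline U-Th$ in $Z$. Then $PV_1=0$ in $Z$ and $\norm{V_1}_\tau\leq C$. Since $Th$ vanishes on $\partial D$, the function $V_1$ belongs to $H^1(\overline D\cup Z)$. On that set,
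\begin{equation*}
	PV_1=r_1, \qquad r_1=(p-\overline p)\,\overline U\,\mathbf 1_D+\partial_\nu(Th)\,\di S|_{\partial D}.
\end{equation*}
The distribution $r_1$ is supported in $\overline D$, and \eqref{eq:T} gives
\begin{equation*}
	\norm{r_1}_{H^{-1}(\R^2)}\leq C\bigl(\norm{U}_{L^2(D)}+k^{-1/2}\bigr).
\end{equation*}
Let $W_1=\gamma^{1/2}L^{-1}(\gamma^{1/2}r_1)$, with $L^{-1}$ as in the proof of Proposition~\ref{prop:runge}. By \eqref{eq:liouville}, $PW_1=r_1$ in $\R^2$. For every fixed bounded open set $G$,
\begin{equation} \label{eq:W1}
	\norm{W_1}_{H^1(G)}\leq C\bigl(\norm{U}_{L^2(D)}+k^{-1/2}\bigr).
\end{equation}

\subsection*{Step 4: extension to $\Omega$}

Let $\Omega'$ be the $1/k$-neighbourhood of $\Omega$. Put $\omega_+=0$ in $D$ and $\omega_+=\omega$ in $\Omega'\setminus D$. Let $\chi$ be a fixed smooth function of $\omega_+$ that equals $1$ where $\omega_+\leq\theta_0/3$ and vanishes where $\omega_+\geq 2\theta_0/3$. Then
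\begin{equation*}
	P(\chi V_1)=r_1+r_2, \qquad r_2=-[\Delta,\chi]V_1,
\end{equation*}
and $r_2$ is supported in $\{\theta_0/3\leq\omega\leq 2\theta_0/3\}$. Caccioppoli's inequality on discs of radius $1/\tau$ gives $\norm{e^{-\tau\omega}r_2}_{L^2}\leq C\tau$. With
\begin{equation*}
	\sigma=\tau+\frac{9}{\theta_0}\log k,
\end{equation*}
we therefore have $\norm{e^{-\sigma\omega}r_2}_{L^2}\leq Ck^{-2}$.

The distribution $\Delta\omega_+$ has a positive singular part on $\partial D$, and it vanishes elsewhere in $\Omega$. By \eqref{eq:flat}, $\Delta(\sigma\omega_+)\geq-C$ in $\Omega'$. Hence \eqref{eq:solve} provides $W_2$ with
\begin{equation*}
	PW_2=r_2 \quad\text{in }\Omega' \qquad\text{and}\qquad \norm{e^{-\sigma\omega_+}W_2}_{L^2(\Omega')}\leq Ck^{-2}.
\end{equation*}
In the $1/k$-neighbourhood of $D$ we have $PW_2=0$ and $\sigma\omega_+\leq C$. Caccioppoli's inequality thus gives $\norm{W_2}_D\leq Ck^{-1}$.

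Finally, set
\begin{equation*}
	V=\chi V_1-W_1-W_2.
\end{equation*}
Then $PV=0$ in $\Omega'$. In $D$ we have $V-\overline U=-W_1-W_2$, so the first estimate in Proposition~\ref{prop:plane} follows from \eqref{eq:W1} and the bound on $\norm{W_2}_D$. Since $\omega_+\leq 1+C/k$ in $\Omega'$, we also have $\norm{V}_{L^2(\Omega')}\leq Ce^\sigma$. Interior regularity on discs of radius $1/k$ gives
\begin{equation*}
	\norm{V}_{H^2(\Omega)}\leq Ck^2e^\sigma=Ck^{2+11/\theta_0}e^k.
\end{equation*}
This is the second estimate, with $N=2+11/\theta_0$. \qed

\section{Proof of Theorem \ref{thm:star}} \label{sec:proofstar}

We verify the conjugation property with $N=0$. Take $x_0=0$. Assumption~\ref{ass:star} implies that $t\overline D\subset D$ and $t\overline\Omega\subset\Omega$ for $0\leq t<1$. In $\Omega$, the equation $Lu=0$ is $\Delta u=pu$, where $p=q/\gamma$ is constant.

For $\lambda\in\C$, Vekua's transformations \cite{Vekua,MHP} are
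\begin{align*}
	A_\lambda h(x)&=h(x)+\sum_{i\geq 1}\frac{(\lambda\abs{x}^2/4)^i}{i!\,(i-1)!}\int_0^1(1-t)^{i-1}\,t^{d/2-1}\,h(tx)\,\di t,\\
	B_\lambda u(x)&=u(x)+\sum_{i\geq 1}\frac{(-\lambda\abs{x}^2/4)^i}{i!\,(i-1)!}\int_0^1\bigl(t(1-t)\bigr)^{i-1}\,t^{d/2-1}\,u(tx)\,\di t.
\end{align*}
The operator $A_\lambda$ maps harmonic functions in $\Omega$ to solutions of $\Delta u=\lambda u$, and $B_\lambda$ maps such solutions to harmonic functions. We include the verification, since $\lambda$ is complex here.

All the functions involved are real-analytic in $\Omega$, so it suffices to check the equations near $0$. There we can expand in spherical harmonics and treat one term at a time. Let $h$ be a homogeneous harmonic polynomial of degree $l$, and put $\beta=l+d/2$. With $(\beta)_j$ denoting the rising factorial, the corresponding regular solution of $\Delta u=\lambda u$ is
\begin{equation*}
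	u=h\sum_{j\geq 0}\frac{(\lambda\abs{x}^2/4)^j}{j!\,(\beta)_j}.
\end{equation*}
Euler's beta integral gives $A_\lambda h=u$. It also shows that, for $n\geq 1$, the coefficient of $(\lambda\abs{x}^2/4)^nh$ in $B_\lambda u$ is
\begin{equation*}
	\frac{1}{(\beta)_{2n-1}}\sum_{j=0}^n\frac{(-1)^{n-j}(\beta+j)_{n-1}}{j!\,(n-j)!}.
\end{equation*}
The sum is a multiple of the $n$th difference of a polynomial of degree $n-1$, so it vanishes. Hence $B_\lambda u=h$.

Both transformations have the form
\begin{equation} \label{eq:vekua}
	w(x)\longmapsto w(x)+\int_0^1\mathcal K(x,t)\,w(tx)\,\di t,
\end{equation}
where $\mathcal K$ and each of its $x$-derivatives are bounded on $\overline\Omega\times[0,1]$. For solutions $w$ of a fixed equation $\Delta w=\lambda w$, we have
\begin{equation*}
	\norm{w(t\,\cdot)}_{H^{3/2}(\Omega)}\leq C\norm{w}_{H^{3/2}(\Omega)} \qquad\text{and}\qquad \norm{w(t\,\cdot)}_D\leq C\norm{w}_D,
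\end{equation*}
uniformly in $t\in(0,1]$. This follows by scaling for $t\geq 1/2$, and from interior estimates for $t\leq 1/2$. In particular, both transformations are bounded on solutions in $H^{3/2}(\Omega)$.

Suppose that such solutions satisfy $w_n\rightharpoonup 0$ in $H^1(D)$. Interior estimates give $\norm{w_n(t\,\cdot)}_D\to 0$ for each $t<1$. By dominated convergence, the integral term in \eqref{eq:vekua} tends to zero in $H^1(D)$.

Now let $u_n$ be as in Definition~\ref{def:conj}. Since $\Delta\overline{u_n}=\overline p\,\overline{u_n}$ and $m$ is constant in $\Omega$, the functions
\begin{equation*}
	v_n=m\,A_pB_{\overline p}\,\overline{u_n}
\end{equation*}
belong to $X$ and satisfy $\norm{v_n}_X\leq C\norm{u_n}_X$. Applying the previous paragraph first to $\overline{u_n}$ and then to $B_{\overline p}\,\overline{u_n}$ gives $\norm{v_n-m\overline{u_n}}_D\to 0$. The conjugation property therefore holds, and Theorem~\ref{thm:reduction} completes the proof. \qed

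\end{document}
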